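\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\artanh}{artanh}

\title{Isotropization from Arbitrary Shear in Cyclic Cosmology\\ on a Brane with a Timelike Extra Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider one canonical scalar field on a Bianchi-I brane in the Shtanov--Sahni braneworld. Sengupta, Aich and Bhattacharya found that cycles with constant $\dot\phi$ require a shear fraction at the CMB pivot of order $10^{-79}$ to $10^{-1205}$, and concluded that an additional isotropizing mechanism is needed. We prove that the same field equations isotropize by themselves when the potential, rather than $\dot\phi$, is prescribed. The proof covers a class of plateau potentials with a negative minimum and $V_{,\phi\phi}(0)<3|V(0)|$, for critical densities $\rho_c$ satisfying explicit inequalities. For every initial shear, however large, and almost every initial state of the field, the universe bounces infinitely often, is causally geodesically complete, and converges to one and the same isotropic cycle. The shear at successive bounces decays geometrically, without ekpyrosis or dissipation. For $V=V_1[12\tanh^2(\phi/\sqrt{24})-1]$ it suffices that $\rho_c\ge10^8V_1$. The limiting cycle then gains more than $220$ $e$-folds per period of expansion and contraction, which lowers the shear by more than $570$ orders of magnitude. Its inflationary stage gives $n_s\simeq0.965$ and $r\simeq0.013$ in the slow-roll approximation.
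\end{abstract}

\section{Introduction}

Classical general relativity traces an expanding universe back to a singularity \cite{HE}, and sustained inflation does not by itself remove the past boundary \cite{BGV}. Bouncing and cyclic models put a contracting era in its place. They must then deal with anisotropy, because the shear term in the Friedmann equation grows as $a^{-6}$ while the universe contracts.

The braneworld of Shtanov and Sahni \cite{SS} offers a simple setting for this question. Its timelike extra dimension produces a negative $\rho^2$ term in the Friedmann equation. Those authors already observed that this term outgrows the shear if the scalar field becomes kinetically dominated. Sengupta, Aich and Bhattacharya \cite{SAB} recently constructed anisotropic cycles on this brane from the uniform-rate condition $\dot\phi=-\lambda$. Their bounce occurs only if the shear term stays below about $\lambda^2/6$. At their two CMB-normalized points, the corresponding shear fractions at the pivot are of order $10^{-79}$ and $10^{-1205}$. They left open the problem of finding a dynamical mechanism that suppresses the shear independently of the initial conditions.

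The usual remedy is ekpyrotic contraction \cite{ST}. Sengupta \cite{Sen} has since implemented it on the same brane, controlling the shear by a scaling criterion and giving numerical evidence for an isotropic limit cycle. In anisotropic loop quantum cosmology (LQC), ekpyrotic potentials reduce the anisotropy in more than $90\%$ of a large set of simulations \cite{Brown}. Damping of shear at a single bounce is also under discussion in a modified version of LQC \cite{mLQC}.

A second idea, on which we build, is cosmological hysteresis. A scalar field has different pressures in expansion and contraction, so the size of the universe changes from cycle to cycle \cite{KSS}. Sahni and Toporensky \cite{SahniTop} showed that the shear decreases \emph{if} the work $\oint p\,d(a^3)$ is negative. They examined its sign numerically and found that it can alternate. Growth in both time directions from a smallest cycle was later seen in isotropic simulations \cite{SST}. Recollapse in a negative potential \cite{FFKL}, followed by a bounce that sends the field back uphill \cite{uphill}, is also a familiar sequence. As far as we know, no earlier work determines the fate of generic anisotropic data in such a model. Wald's no-hair theorem \cite{Wald} does not apply, since each expansion ends after a finite time.

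In this paper we determine that fate for a class of potentials. We identify a condition at the turnaround that reproduces itself in the next cycle and forces growth by a definite factor, for any amount of shear. Time reversal and an invariant measure then show that almost every solution eventually satisfies this condition. The argument is analytic throughout.

\section{Bounce, Turnaround and Isotropization on the Anisotropic (1+3)-Brane}

\subsection{Matter sector and the equations of motion}

We use the equations of \cite{SAB}, with $8\pi G_N=1$. The metric is $ds^2=-dt^2+\sum_ia_i^2(dx^i)^2$, with $a=(a_1a_2a_3)^{1/3}$, directional expansion rates $H_i$ and mean rate $H$. When the nonlocal energy density is neglected \cite{SS,MSS},
\begin{equation}
H^2=\frac{\rho}{3}\Big(1-\frac{\rho}{\rho_c}\Big)+\Omega_\sigma,\qquad
\Omega_\sigma=\frac16\sum_i(H_i-H)^2=\frac{\Sigma_g^2}{a^6},\qquad
\ddot\phi+3H\dot\phi+V_{,\phi}=0,
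\label{eq:phys}
\end{equation}
where $\rho=\frac12\dot\phi^2+V$. The differentiated Friedmann equation continues the evolution through $H=0$.

We make three assumptions on the potential.
\begin{itemize}
\item[(P1)] $V$ is even and $C^2$, with $V(0)=-V_1<0$ and $V(\pm\infty)=V_0\in(0,\infty)$.
\item[(P2)] $V_{,\phi}/\phi$ is positive and non-increasing for $\phi>0$.
\item[(P3)] $V_{,\phi\phi}(0)<3V_1$.
\end{itemize}
The cosine potential of the isotropic uniform-rate model \cite{SAB,PS} has $V_{,\phi\phi}(0)=3\lambda^2/2=3|V(0)|$, so it lies exactly on the boundary of (P3).

Put $\eta=V_1/\rho_c$ and $\omega^2=3V_1(1+\eta)$, and define
\begin{gather*}
\tau=\omega t,\qquad x=\sqrt{\tfrac32(1+2\eta)}\,\phi,\qquad v=a^3,\qquad u=\frac{3H}{\omega},\qquad S=\frac{9\Omega_\sigma}{\omega^2}\equiv\frac{\Sigma^2}{v^2},\\
E_-=\frac{1+2\eta}{1+\eta},\qquad E_+=\frac{1+2\eta}{\eta},\qquad \varepsilon=\frac1{E_-E_+},\qquad W(x)=E_-\Big(1+\frac V{V_1}\Big).
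\end{gather*}
From here on a dot denotes $d/d\tau$. The variable $E=\dot x^2+W=E_-(1+\rho/V_1)$ is the energy measured from the bottom of the well. The values $E_-$ and $E_+$ correspond to $\rho=0$ and $\rho=\rho_c$. The equations become
\begin{align}
u^2&=S-1+E-\varepsilon E^2=S+\varepsilon(E-E_-)(E_+-E),\label{eq:con}\\
\dot u&=-(1-2\varepsilon E)\dot x^2-S=-u^2-1+W+\varepsilon(\dot x^4-W^2),\label{eq:ray}\\
\dot q&=-\tfrac12vW'(x),\qquad q\equiv v\dot x,\qquad \dot v=uv.\label{eq:kg}
\end{align}
They define a flow on the states $(x,\dot x,u)$ with $S\ge0$, where $S$ is read off from \eqref{eq:con}. The flow is symmetric under the reflection $x\to-x$ and under time reversal.

Since $\dot E=-2u\dot x^2$, the quantity $J\equiv v^2E$ satisfies
\begin{equation}
dJ=W\,d(v^2).\label{eq:J}
\end{equation}
This is a form of the hysteresis relation of \cite{SahniTop}. Thus $J$ falls during contraction and rises during expansion. The ratio of shear to scalar energy is $S/E=\Sigma^2/J$, so isotropization amounts to $J\to\infty$. We also use $s\equiv[J/(J+\Sigma^2)]^{1/2}\le1$.

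Let $W_\infty=W(\infty)$, let $x_0>0$ be the zero of $V$, so that $W(x_0)=E_-$, and set
\begin{equation}
\begin{gathered}
b=\tfrac12W''(0),\qquad \alpha=\frac{W'(x_0)}{2x_0},\qquad \mu=\sqrt{\varepsilon W_\infty},\qquad \gamma=1-2\mu,\qquad c=\gamma^2-b,\qquad \beta=\frac b\gamma,\\
D=\frac{2^{b/c}}{\gamma}\Big(\frac1\alpha+\ln2\Big),\qquad
L=\frac12\ln\frac{E_+^2}{E_-W_\infty}=\ln\frac{\rho_c+V_1}{\sqrt{V_1(V_0+V_1)}}.
\end{gathered}
\label{eq:const}
\end{equation}
Assumption (P2) implies $W'\le2bx$ and $W\le bx^2$ for $x\ge0$, and $W'\ge2\alpha x$ on $[0,x_0]$. It also implies that $W/x^2$ is non-increasing for $x>0$, and hence that $W'$ is bounded. We require, for some $X>x_0$,
\begin{equation}
\mu\le\frac14,\qquad c>0,\qquad L>2D,\qquad
\kappa\equiv\frac1{bD^2}\min\Big\{\frac{\gamma(L-D)^2}{1+\beta}\frac{W(X)}{X^2},\ \frac{E_-}{W_\infty}e^{2\gamma(X-x_0)}\Big\}>1.
\label{eq:cond}
\end{equation}
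For every potential obeying (P1)--(P3), these conditions hold once $\rho_c$ is large enough. Indeed, as $\rho_c\to\infty$ we have $\mu\to0$, $b\to V_{,\phi\phi}(0)/3V_1<1$ and $L\to\infty$, while $D$, $x_0$ and $W_\infty$ have finite limits. One therefore chooses first $X$ and then $\rho_c$ large.

We call the evolution from one turnaround to the next a \emph{cycle}.

\medskip
\noindent\textbf{Main result.} \emph{Assume (P1)--(P3) and \eqref{eq:cond}. There is an open set of initial data whose complement has measure zero, both in the full phase space and on each surface $\Omega_\sigma=\mathrm{const}>0$. Every solution starting in this set has the following properties.}
\begin{itemize}
\item[(a)] \emph{It exists for all future time and passes through infinitely many cycles.}
\item[(b)] \emph{After finitely many cycles, $J$ grows by at least the factor $\kappa$ in each cycle. The maximum of $\Omega_\sigma$ over the $n$th cycle is $O(\kappa^{-n})$.}
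\item[(c)] \emph{It converges to an isotropic periodic orbit of $(x,\dot x,u)$ that does not depend on the data. On this orbit $\ln a$ gains $\Delta N\ge\frac16\ln\kappa$ per cycle. The nontrivial Floquet multipliers per cycle have moduli $e^{-3\Delta N}$ and $e^{-6\Delta N}$.}
\end{itemize}
\emph{Moreover, almost every solution is causally geodesically complete in both time directions.}

\medskip
``Almost every'' cannot be replaced by ``every'', because the solution with $\phi\equiv0$ ends in a Kasner singularity.

\subsection{Turning points in a fixed potential}
\label{sec:turn}

We separate low from high energies at $E_1\equiv W_\infty/\mu=\mu/\varepsilon$. Since $\varepsilon(E_-+E_+)=1$ and $\varepsilon E_-<\mu$, we have $\varepsilon(E_+-E_1)\ge\gamma$. With $h\equiv\dot x^2+S$, Eqs.~\eqref{eq:con} and \eqref{eq:ray} give
\begin{align}
&\dot u\le-\gamma h,\qquad h\ge u^2+1-W &&(E\le E_1),\label{eq:low}\\
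&u^2\ge\gamma(E-E_-)&&(E_-\le E\le E_1).\label{eq:ulow}
\end{align}
As in \cite{SAB}, $u$ can vanish only if $E\le E_-$ or $E\ge E_+$. We need four facts.

\emph{(i) Every low-density root is a turnaround.} If $h=0$, then $\dot x=S=0$ and $W\ge E_-$, so $\ddot x\neq0$. The zeros of $h$ are therefore isolated, and $u$ decreases strictly while $E\le E_1$.

\emph{(ii) Every high-density root is a bounce.} For $E\ge E_+$ we have $\dot x^2\ge E_+-W_\infty\ge\gamma/\varepsilon$. Since $\varepsilon<1/16$ and $\varepsilon W<1$, Eq.~\eqref{eq:ray} gives $\dot u\ge\gamma^2/\varepsilon-1>3$ at $u=0$, whatever the shear.

It follows that $u$ cannot keep one sign forever with $E$ and $S$ bounded and $\lim E>W_\infty$. In that case $\dot E=-2u\dot x^2$ would make $u$ integrable, and since $\dot u$ is bounded, $u\to0$. The constraint would force $\lim E\ge E_+$, and then $\dot u>3$ at late times, which is impossible.

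\emph{(iii) A contraction that reaches $E>W_\infty$ ends in a bounce.} During contraction
\begin{equation}
\frac d{d\tau}\big[v^2(E-W_\infty)\big]=2uv^2(W-W_\infty)\ge0.\label{eq:kin}
\end{equation}
So $J$ has a positive lower bound, and $S\le\mathrm{const}\times E$. The inequality $u^2\ge0$ in \eqref{eq:con} then bounds $E$, and with it $S$ and $u$. By the preceding paragraph the contraction cannot last forever.

\emph{(iv) Every expansion ends in a turnaround.} During expansion $E$ and $S$ decrease, so the solution cannot blow up. Suppose that $u>0$ forever. Then $\lim E\le W_\infty$, and \eqref{eq:low} makes $h$ integrable. Since $\ddot x$ is bounded and $S$ is monotone, both $\dot x$ and $S$ tend to zero. The constraint gives $\lim W\ge E_-$, so after a reflection $x\to x_\infty\in[x_0,\infty]$.

If $x_\infty$ is finite, $\ddot x$ tends to a nonzero limit, contradicting $\dot x\to0$. If $x_\infty=\infty$, then $u$ tends to a positive limit and $v$ grows exponentially. But $q$ decreases for $x>0$, so $\dot x\le\mathrm{const}/v$ and $x$ is bounded above. This is again a contradiction.

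\subsection{Evolution through one cycle}
\label{sec:cycle}

Call a turnaround \emph{inward} if $x\dot x\le0$ and $(x,\dot x)\neq(0,0)$, and \emph{outward} if $x\dot x>0$. We shall show that an inward turnaround $T$ is followed by a bounce $B$ and then by a turnaround $T'$ with
\begin{equation}
x_{T'}\dot x_{T'}<0,\qquad J_{T'}\ge\kappa J_T.\label{eq:key}
\end{equation}
By reflection we may take $x_T=-\xi\le0$ and $\dot x_T\ge0$. Note that $\xi\le x_0$.

\subsubsection{The loss during contraction}

We claim that the bounce occurs, that $\dot x>0$ on $(T,B]$, and that
\begin{equation}
J_T\le bD^2J_B,\qquad \xi\le Ds_B.\label{eq:loss}
\end{equation}
The contraction has three stages, the first two of which may be empty.

\emph{Descent into the well.} Put $\tau=0$ at $T$, and let $\tau_0$ be the first time at which $x=0$ or $E=E_1$. Until then $\dot q\ge\alpha v|x|$, so $q$ increases. The bounds $q/\sqrt{E_1}\le v\le v_T$ exclude a singularity and keep $\dot x$ away from zero after any positive time. Hence $\tau_0$ is finite. Write $P=q(\tau_0)>0$.

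Equation~\eqref{eq:ray} gives $\ddot v=v(\dot u+u^2)\ge-v$, so $v\ge v_T\cos\tau$ for $\tau\le\pi/2$. Let $z=\sin\tau$ and $z_0=\sin\min(\tau_0,\pi/2)$. Integrating $\dot x\le P/v$ gives $v_T|x|\ge v_T\xi-P\artanh z$, and therefore
\[
P-q_T\ge\alpha\int_0^{z_0}\big(v_T\xi-P\artanh z\big)\,dz.
\]
If $\tau_0\ge\pi/2$, then $z_0=1$. If $\tau_0<\pi/2$ and $x(\tau_0)=0$, the integrand is non-positive beyond $z_0$, so we may extend the integral to $1$. In the remaining case $E(\tau_0)=E_1$, and $J\le J_T$ gives $1-z_0\le\cos^2\tau_0\le v^2/v_T^2\le E_-/E_1\le\mu$. Since $\int_0^1\artanh z\,dz=\ln2$, all three cases yield
\begin{equation}
(1+\alpha\ln2)P\ge q_T+(1-\mu)\alpha v_T\xi.\label{eq:stage1}
\end{equation}

\emph{Ascent at low energy.} Suppose that $x=0$ is reached with $E<E_1$, and restart the clock there. Consider the maximal interval on which $\dot x>0$ and $E\le E_1$. Put $w=-u/\gamma\ge0$. By \eqref{eq:low}, $\dot w\ge h\ge1+\gamma^2w^2-bx^2$, while $\dot x\le\sqrt h$. Hence
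\[
\frac{d}{d\tau}(w-x)\ge h-\sqrt h\ge\frac{h-1}2\ge\frac b2(w+x)(w-x).
\]
Gronwall's inequality gives $x\le w$. Thus $\dot w\ge1+cw^2$, so $w\ge\tan(\sqrt c\,\tau)/\sqrt c$ and the interval is no longer than $\pi/(2\sqrt c)$.

The ratio $\chi=x/\dot x$ starts at zero and, by \eqref{eq:kg}, obeys $\dot\chi\le1-\gamma w\chi+b\chi^2$. Since $\dot w\ge1$ and $\gamma>b$, we have $\frac{d}{d\tau}(w-\chi)\ge b\chi(w-\chi)$, and so $\chi\le w$. Therefore $\dot\chi\le1-cw\chi$. With $\theta=\sqrt c\,\tau$, integration gives
\[
\chi\le\frac{\cos\theta\,\artanh(\sin\theta)}{\sqrt c},\qquad \int\chi\,d\tau\le\frac{\ln2}{c}.
\]
Because $\dot q/q=-W'/2\dot x\ge-b\chi$, we obtain
\begin{equation}
q\ge2^{-b/c}P.\label{eq:stage2}
\end{equation}
The field therefore does not stop, and $v\ge q/\sqrt{E_1}$ stays away from zero. The interval must end at $E=E_1$.

\emph{High energy.} From now on $\dot x^2\ge E-W_\infty>0$, and the bounce occurs by Sec.~\ref{sec:turn}(iii). At $E=E_1$ we have $v^2(E-W_\infty)=(1-\mu)J\ge(1-\mu)q^2$. Equations~\eqref{eq:kin} and \eqref{eq:stage2} then give $J_B\ge(1-\mu)4^{-b/c}P^2$. Inserting this in \eqref{eq:stage1} and using $\gamma\le(1-\mu)^2$, we find
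\begin{equation}
\frac{q_T}\alpha+v_T\xi\le D\sqrt{(1-\mu)J_B}.\label{eq:stage3}
\end{equation}
Since $\alpha^2\le b$, we have $J_T\le q_T^2+bv_T^2\xi^2\le b(q_T/\alpha+v_T\xi)^2$. This proves the first inequality in \eqref{eq:loss}. The constraint at $T$ reads $v_T^2=\Sigma^2+(1-\varepsilon E_T)J_T\ge(1-\mu)(\Sigma^2+J_B)$, which together with \eqref{eq:stage3} proves the second.

\subsubsection{The displacement of the field across the bounce}

The next turnaround $T'$ exists by Sec.~\ref{sec:turn}(iv). Between $T$ and $T'$ the minimum of $J$ is at $B$, so $s\ge s_B$. From $u^2\le S+E=E/s^2$ and $\dot x^2\le E$ we get
\begin{equation}
|\dot x|\ge\frac{s_B}2\Big|\frac{d\ln E}{d\tau}\Big|.\label{eq:path}
\end{equation}
Let $\tau_A$ be the first time after $B$ at which $\dot x=0$, or the time of $T'$ if that comes first. Write $A=x(\tau_A)$. The energy rises from at most $E_-$ at $T$ to at least $E_+$ at $B$, and falls to at most $W_\infty$ at $\tau_A$. Integrating \eqref{eq:path} gives
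\begin{equation}
A\ge Ls_B-\xi\ge(L-D)s_B.\label{eq:A}
\end{equation}

The field must stop strictly before $T'$. Otherwise $x_{T'}=A>0$ and $\dot x_{T'}\ge0$. Then $T'$ would be an inward turnaround of the time-reversed solution, followed by the same bounce $B$. Equation~\eqref{eq:loss} would give $A\le Ds_B$, which contradicts \eqref{eq:A} because $L>2D$.

\subsubsection{The gain during expansion}

At $\tau_A$ the field is at rest at $x=A>0$ in an expanding universe, and $E\le W(A)<E_1$ until $T'$. The speed $y\equiv-\dot x$ is positive after $\tau_A$ for as long as $x$ has remained positive, by \eqref{eq:kg}. We show that
\begin{equation}
G\equiv\beta x-uy>0\qquad\text{on }[\tau_A,T'].\label{eq:bar}
\end{equation}
This holds at $\tau_A$. Using \eqref{eq:low} and $W'\le2bx$,
\[
\dot G\ge y(\gamma h-\beta)+u(uy-bx).
\]
At a first zero of $G$ we have $y>0$ and $uy=\beta x\ge bx$, so the last term is non-negative. Suppose that $h\le\beta/\gamma$ there. Then $y^2\le\beta/\gamma$ and $u^2=\beta^2x^2/y^2\ge bx^2\ge W$. By \eqref{eq:low}, $h\ge1$, whereas $\beta/\gamma=b/\gamma^2<1$. Thus $h>\beta/\gamma$ and $\dot G>0$, which is impossible at a first zero. This proves \eqref{eq:bar}. In particular $x_{T'}>0$ and $\dot x_{T'}<0$, so $T'$ is inward.

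It remains to bound $J_{T'}$. Suppose first that $A\le X$, and put $R^2=\gamma(\Sigma^2+J_B)=\gamma J_B/s_B^2$. The constraint gives $u^2\ge R^2/v^2-1$, so $v_{T'}\ge R$. By \eqref{eq:bar}, $d\ln x/d\ln v\ge-\beta/u^2$. Integrating,
\[
x\ge A\Big(1-\frac{v^2}{R^2}\Big)^{\beta/2}\qquad(v_A\le v<R).
\]
Since $W/x^2$ is non-increasing, $W(x)\ge W(A)(1-v^2/R^2)^\beta$ on this range. Now integrate \eqref{eq:J} from $J_A=v_A^2W(A)$:
\begin{equation}
J_{T'}\ge W(A)\int_0^{R^2}\Big(1-\frac{v^2}{R^2}\Big)^\beta d(v^2)=\frac{R^2W(A)}{1+\beta}
\ge\frac{\gamma(L-D)^2}{1+\beta}\frac{W(X)}{X^2}\,J_B.\label{eq:gain1}
\end{equation}
The first inequality is immediate if $v_A\ge R$. The last uses \eqref{eq:A} and $W(A)/A^2\ge W(X)/X^2$. The factor $s_B$ has cancelled, which is why no restriction on the shear appears.

Suppose instead that $A>X$. The field passes $x_0$ no later than $T'$, and \eqref{eq:ulow} gives $u\ge\gamma y$ while $x\ge x_0$. The volume at $x_0$ is therefore at least $v_Ae^{\gamma(A-x_0)}$. Since $v_A^2\ge J_B/W_\infty$,
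\begin{equation}
J_{T'}\ge\frac{E_-}{W_\infty}e^{2\gamma(X-x_0)}J_B.\label{eq:gain2}
\end{equation}
Equations~\eqref{eq:loss}, \eqref{eq:gain1} and \eqref{eq:gain2} prove \eqref{eq:key}.

One inward turnaround $T_0$ thus generates an infinite sequence $T_n$ of them, with $J_{T_n}\ge\kappa^nJ_{T_0}$. In each cycle the shear peaks at the bounce. At the bounce following $T_n$ put $\zeta_n=\Sigma^2/J$. The constraint there gives $\varepsilon E\le1+\zeta_n$, and $S=\zeta_nE$. In physical units,
\begin{equation}
\Omega_\sigma\le\frac{\rho_c}{3}(1+2\eta)^2\zeta_n(1+\zeta_n),\qquad \zeta_n\le bD^2\,\frac{\Sigma^2}{J_{T_0}}\,\kappa^{-n}.\label{eq:decay}
\end{equation}
This is property (b) for every solution that has an inward turnaround.

\subsection{The exceptional initial data}

Let $\mathcal U$ be the set of data whose future contains an inward turnaround. It is open, because the following turnaround has $x\dot x<0$ and $\dot u<0$. By Sec.~\ref{sec:turn}, a solution outside $\mathcal U$ either has a final contraction with $E\le W_\infty$ throughout, or has infinitely many turnarounds, all outward. We show that both families have measure zero. The surface $S=0$ is itself null, so we take $\Sigma>0$.

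In the variables $(x,\dot x,u)$ the flow has divergence $-3u$, and $\dot S=-2uS$. The measure
\begin{equation}
S^{-3/2}\,dx\,d\dot x\,du\label{eq:measure}
\end{equation}
is therefore invariant; it plays the role of the canonical measure of \cite{GHS}. The flow preserves the associated flux between transversal surfaces, and the orbits through a set of zero flux fill a null set.

\emph{Final contraction.} Here \eqref{eq:low} drives $u\to-\infty$ and $S\to\infty$ in a finite time, which is a Kasner singularity. The flux through the contracting part of the surface $S=k$ is $k^{-1/2}dx\,d\dot x$. Once $S>1$, the constraint gives $|dx/dv|\le\sqrt{W_\infty/(\Sigma^2-v^2)}$, so $x$ moves by at most $\frac\pi2\sqrt{W_\infty}$ thereafter.

Fix integers $k\ge2$ and $m$, and consider the solutions whose final contraction crosses $S=k$ with $|x|\le m$. For every $k'>k$ they cross $S=k'$ inside the fixed rectangle $|x|\le m+\frac\pi2\sqrt{W_\infty}$, $|\dot x|\le\sqrt{W_\infty}$. Their flux is $O(k'^{-1/2})$ for all $k'$, and so it is zero. Countably many such sets cover the family.

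\emph{Only outward turnarounds.} An outward turnaround is inward for the reversed solution. Hence \eqref{eq:key} gives $J_{T_{n+1}}\le J_{T_n}/\kappa$. Consider the turnaround states in this family with $E/S\le m$. Their $n$th returns satisfy $E/S\le m\kappa^{-n}$, and $S\le1$ at any turnaround. These returns therefore lie in sets shrinking to the point $x=\dot x=0$, $S=1$. Near that point the flux $S^{-3/2}|\dot u|\,dx\,d\dot x$ has bounded density. The return map is injective and preserves flux, so the original set has zero flux.

The complement of $\mathcal U$ is thus null. Membership in it is constant along orbits, and each surface $S=\mathrm{const}>0$ is transversal to the flow away from the curves $u=0$. The complement therefore has zero area on each of these surfaces as well.

\subsection{Inflation and a CMB-normalized parameter point}
\label{sec:cmb}

Consider the $\alpha$-attractor potential \cite{KLR}, lowered by a constant:
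\begin{equation}
V(\phi)=V_1\Big[12\tanh^2\frac{\phi}{\sqrt{24}}-1\Big],\qquad \rho_c\ge10^8V_1.\label{eq:bench}
\end{equation}
It satisfies (P1)--(P3), with $V_0=11V_1$ and $V_{,\phi\phi}(0)=V_1$. We have $W=12\tanh^2(x/6)$ up to rescalings of $W$ and $x$ by less than one part in $10^7$, which the rounding below absorbs. The constants obey
\begin{gather*}
b\le\tfrac13,\qquad \mu<3.5\times10^{-4},\qquad \gamma>0.9993,\qquad c>0.665,\qquad x_0<1.783,\\
\alpha>0.2968,\qquad D<5.76,\qquad bD^2<11.06,\qquad L>17.17.
\end{gather*}
For $X=4.8$ we have $W(X)/X^2>0.2296$, and the two entries of the minimum in \eqref{eq:cond} exceed $22.3$ and $34$. All the conditions hold, with $\kappa>2$.

The gain is far larger once the shear has decayed. Take an isotropic cycle starting from an inward turnaround, such as the limiting cycle of Sec.~\ref{sec:iso}. Then $s_B=1$, and \eqref{eq:A} gives $A\ge L-x_0>15.38$. The potential is concave beyond $x_i=6\artanh(1/\sqrt3)$. In that region, after $\tau_A$,
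\[
\ddot y+u\dot y=-\big(\dot u+\tfrac12W''\big)y\ge0.
\]
So $\dot y=\frac12W'-uy$ remains positive. Combining $uy\le W'/2$ with \eqref{eq:ulow}, the number of $e$-folds between $A$ and $x_i$ satisfies
\begin{equation}
N_{\rm inf}\ge\frac{2\gamma}3\int_{x_i}^A\frac{W-E_-}{W'}\,dx>223.\label{eq:Ninf}
\end{equation}
To evaluate the integral we used the primitive $\mathcal N(x)=\frac{11}2\cosh^2(x/6)-\ln\sinh(x/6)$ of $2(W-1)/3W'$, for which $\mathcal N(15.38)>232.4$ and $\mathcal N(x_i)<8.6$. The expansion accelerates throughout this interval, because the Hubble-flow parameter obeys $\epsilon_H=-3\dot u/u^2\le3W'^2/[4\gamma^2(W-E_-)^2]<0.2$.

Since $W(x_i)=W_\infty/3$, Eq.~\eqref{eq:loss} gives $e^{6\Delta N}=J_{T'}/J_T\ge e^{6N_{\rm inf}}/3bD^2$. Hence
\begin{equation}
\Delta N>220,\qquad e^{-6\Delta N}<10^{-570}.\label{eq:DN}
\end{equation}
Near the limiting cycle, three cycles suppress the shear by more than the $1205$ orders of magnitude quoted in \cite{SAB}.

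Finally we estimate the spectrum. This paragraph uses the usual leading-order slow-roll formulas and is not part of the proof. Inflation takes place at $\rho/\rho_c\lesssim10^{-7}$, where we neglect brane corrections. Slow roll ends at $\mathcal N\simeq7.49$. Placing the pivot $55$ $e$-folds earlier gives $x_*\simeq11.4<A$, $\epsilon_V\simeq8.2\times10^{-4}$ and $\eta_V\simeq-0.0151$. With $A_s=2.1\times10^{-9}$,
\begin{equation}
n_s\simeq0.965,\qquad r\simeq0.013,\qquad V_1\simeq4.1\times10^{-11}.
\end{equation}
The tilt agrees with Planck \cite{Planck}, and $r$ is below the bound $0.036$ of \cite{BK}. For comparison, the same four-dimensional tensor formula gives $r\simeq0.17$ at the main parameter point of \cite{SAB}. The condition in \eqref{eq:bench} becomes $\rho_c\gtrsim4\times10^{-3}$ in reduced Planck units.

\section{The isotropic limit: a unique attracting cycle}
\label{sec:iso}

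We now prove (a), (c) and geodesic completeness. Let $\mathcal T$ be the set of inward turnaround states with $x\le0\le\dot x$. Define $\Phi:\mathcal T\to\mathcal T$ by evolving to the next turnaround and reflecting. The bounce and the next turnaround are transversal crossings of $u=0$. Hence $\Phi$ and the duration of the cycle are continuous on $\mathcal T$.

The isotropic states in $\mathcal T$ form a compact arc $I$, on which $E=E_-$. By \eqref{eq:key}, $\Phi$ maps $I$ into its interior, where $\Phi$ is $C^1$. It is injective, so $\Phi^2$ is an increasing map of $I$.

A fixed point of $\Phi^2$ is a periodic orbit of the flow consisting of two cycles. On it, $K\equiv\oint u\,d\tau\ge\ln\kappa>0$ by \eqref{eq:key}. Liouville's formula gives $e^{-3K}$ for the product of its three Floquet multipliers. One multiplier is $1$. The one transverse to the invariant surface $S=0$ is $e^{-2K}$, because $\dot S=-2uS$. The third, which is the derivative of $\Phi^2$ along $I$, is therefore $e^{-K}<1$.

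In a coordinate $\ell$ along $I$, the function $\Phi^2(\ell)-\ell$ changes sign and has negative derivative at each of its zeros. It thus has exactly one zero $\ell_*$. By uniqueness $\Phi(\ell_*)=\ell_*$, and by monotonicity $\bigcap_n\Phi^{2n}(I)=\{\ell_*\}$. Since $K=6\Delta N$, the multipliers per cycle have the moduli stated in (c).

Now take any solution in $\mathcal U$. By \eqref{eq:decay}, its reflected turnaround states accumulate only on $I$. Their set of accumulation points is compact and is mapped onto itself by $\Phi$. It lies in every $\Phi^{2n}(I)$, so it equals $\{\ell_*\}$. The solution therefore converges to the periodic orbit, and the durations of its cycles converge to a positive limit. This proves (a) and (c).

The bounded durations and \eqref{eq:decay} imply $\int^\infty\sqrt{\Omega_\sigma}\,dt<\infty$. Each ratio $a_i/a$ then has a finite nonzero limit, while $a\to\infty$. For almost every solution the same holds toward the past, by time reversal. All the $a_i$ are then bounded below on $-\infty<t<\infty$. The affine parameter of a causal geodesic with mass $m_0\ge0$ and conserved momenta $k_i$ is $\int dt\,(m_0^2+\sum_ik_i^2/a_i^2)^{-1/2}$, which diverges in both directions. This completes the proof of the main result.

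The multipliers also explain the outcome in \cite{SAB}. A uniform-rate cycle has $\Delta N=0$, so it returns the shear unchanged and any smallness must be present from the start. On our attractor $\Delta N>0$, and the field itself is periodic, so no periodicity condition on $V$ is needed. The isotropic equation coincides with that of effective LQC \cite{Singh}, so the same unique cycle exists there. The statements about shear are specific to Eq.~\eqref{eq:phys}.

\section{Conclusion and Discussion}

\subsection{Summary of results}

The analysis of \cite{SAB} gave a conditional bounce and an extremely small admissible shear. We kept its gravitational equations and its single canonical field, and replaced the uniform-rate condition by a fixed plateau potential. Every high-density turning point is then a bounce, and the data that fail to isotropize have measure zero at every value of the initial shear. All other solutions approach one cycle, with the decay bound \eqref{eq:decay}.

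The mechanism differs from ekpyrosis, since $\Sigma^2/J$ increases during every contraction. That loss is bounded by the constant $bD^2$. The bounce, however, carries the field a distance proportional to $L\sim\ln\rho_c$, and the expansion that follows more than repays the loss.

For this class of potentials the result removes the hypothesis on the sign of the hysteresis loop in \cite{SahniTop}. It also proves, with shear included, the two-sided behaviour observed numerically in \cite{SST}. Almost every history consists of outward turnarounds with decreasing $J$, followed by inward ones with increasing $J$. Such a history contracts on average in the far past, so its completeness does not conflict with the incompleteness results for universes that grow from cycle to cycle \cite{BGV,Kinney}.

\subsection{Discussion}

The result concerns the homogeneous effective equations \eqref{eq:phys}. We have not derived their closure assumption from a bulk solution, nor studied inhomogeneities or spatial curvature. For very anisotropic data, the first bounces can occur at densities where the effective description is doubtful.

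As in \cite{SAB}, there is no reheating. The model therefore has no radiation era, and the choice of $55$ $e$-folds in Sec.~\ref{sec:cmb} is an input. The conditions \eqref{eq:cond} are sufficient and we do not claim that they are sharp. At the benchmark they call for a critical density well above that of \cite{SAB}. Lowering this threshold, and including matter produced at the end of inflation, are the natural next steps.

\end{document}
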